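\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\crs}{cr}

\title{Testing Equivalence to the Hamiltonian Cycle Polynomial\\ over Every Field and beyond Full Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Hamiltonian Cycle polynomial $HC_n$ has $N=n^2-n$ variables and defines a family that is VNP-complete over every field. Dewan (2026) showed how to decide, in randomised polynomial time, whether a black-box polynomial $f$ equals $HC_n(Ay)$ for a matrix $A$ of full rank $N$. That result needs a field with more than $3n^5$ elements and characteristic zero or greater than $n$.

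We remove both conditions on the field and allow $A$ to be rank-deficient. Over every field, we recover in randomised polynomial time any $A$ of corank at most $n-30\sqrt n$, and we show that it is unique up to the symmetries of $HC_n$. No genericity is assumed. The range is asymptotically optimal, since $f$ need not determine $A$ at corank $n-2$. For coranks in this range that are below $n/3$, we also decide whether $A$ exists. The full-rank test works for all $n\ge3$, and given one point at which $f$ is non-zero it finds $A$ deterministically, apart from univariate root finding. Fields with fewer than $n$ elements need queries in a small extension, which we show to be unavoidable.
\end{abstract}

\section{Introduction}

A polynomial $f$ is a \emph{linear projection} of $g$ if $f(y)=g(Ay)$ for some matrix $A$. Kayal \cite{Kay12} proved that recognising affine projections is NP-hard in general. He also gave efficient algorithms for the case where $g$ is the Permanent or the Determinant and the rows of $A$ are linearly independent. This full-rank case is known as \emph{equivalence testing} (ET).

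\paragraph{ET for $HC$.} Let $E$ be the set of the $N=n^2-n$ edges of the complete loopless digraph on $[n]$. The Hamiltonian Cycle polynomial is
\[
HC_n(x)=\sum_{C}\prod_{e\in C}x_e,
\]
where $C$ runs over the Hamiltonian cycles. Dewan \cite[Theorem 1]{Dew26} gave a randomised polynomial time ET algorithm for $HC_n$ over fields $\F$ with $|\F|>3n^5$ and characteristic $0$ or greater than $n$. As far as we know, this is the best result to date.

The main attraction of $HC$ is its completeness over all fields \cite{Val79}, characteristic $2$ included, so one would like a test that is equally general. The rank hypothesis is a more serious restriction. It fails as soon as one edge is deleted or two edges get the same weight. It is also essential to the method of \cite{Kay12,Dew26}, which transports the symmetries of $g$ to $f$: if the image of $A$ is a proper subspace, these symmetries need not preserve it. This raises the question:
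\begin{center}
\emph{How many linear dependencies among the rows of $A$ can an efficient test tolerate?}
\end{center}
We define the \emph{corank} of $A\in\F^{N\times m}$ as $N-\operatorname{rank}A$.

\begin{problem}[ET for $HC$ with corank $c$]\label{prob}
Given black-box access to a homogeneous $f\in\F[y_1,\dots,y_m]$ of degree $n$, find $A\in\F^{N\times m}$ of corank at most $c$ with $f(y)=HC_n(Ay)$, or report that there is none.
\end{problem}

\subsection{Our Results}

A \emph{step} is a field operation, a query, or a call to a root finder for univariate polynomials. Factorisation is likewise assumed in \cite{Dew26}. We compute in a field $\K$ with at least $n^{C_0}$ elements, for an absolute constant $C_0$. If $\F$ is that large then $\K=\F$. Otherwise $\K$ is an extension of size $n^{O(1)}$. When $|\F|\ge n$, we query $f$ only on $\F^m$. When $|\F|<n$, the black box must accept points of $\K^m$, as any circuit does. Over finite fields, polynomially many steps take randomised polynomial time \cite{Ber70}.

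The \emph{standard symmetries} of $HC_n$ are generated by vertex relabellings, the transposition $x_{ij}\mapsto x_{ji}$, and the \emph{standard scalings} $x_{ij}\mapsto\alpha_i\beta_jx_{ij}$ with $\prod_i\alpha_i\beta_i=1$.

\begin{theorem}[ET for $HC$ beyond full rank]\label{thm-main}
Let $\F$ be any field and $n\ge3$. Suppose that $c=0$ or $1\le c\le n-30\sqrt n$. There is a randomised algorithm that takes $(mn)^{O(1)}$ steps and does the following with high probability.
\begin{enumerate}
\item[(i)] If $f=HC_n(Ay)$ for some $A\in\F^{N\times m}$ of corank at most $c$, it outputs such a matrix.
\item[(ii)] If there is no such matrix and $c<n/3$, it rejects.
\end{enumerate}
Moreover, two matrices of corank at most $n-30\sqrt n$ that give the same $f$ differ by a standard symmetry.
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Problem \ref{prob} is thus solved over every field for $c=0$ and all $n\ge3$, and for every $c<n/3$ once $n\ge2025$.
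\item Translations $f=HC_n(Ay+b)$ reduce to this case by homogenising $f$, with extension queries if $|\F|\le n$. The kernel of $(A\mid b)$, and hence the rank of $A$, is determined by $f$ (Proposition \ref{prop-deriv}).
\item Over $\Q$ and for $c=0$, the bit cost is polynomial in $m$, $n$ and the bit complexity of the coefficients of $f$. For $c>0$, the bit cost in case (i) is polynomial in the bit length of $A$.
\end{enumerate}

\begin{theorem}[One non-zero point suffices]\label{thm-det}
Let $\F$ be any field and $n\ge3$. Suppose that $f=HC_n(Ay)$ for some $A\in\F^{N\times m}$ of corank $0$. Given black-box access to $f$ and any $a\in\K^m$ with $f(a)\ne0$, such a matrix can be found deterministically in $(mn)^{O(1)}$ steps.
\end{theorem}

Over $\Q$ this is deterministic polynomial time, by \cite{LLL82}. Conversely, a solution $A$ yields a non-zero point, namely a preimage of a Hamiltonian cycle. So finding $A$ is deterministically equivalent to finding a point where $f$ is non-zero.

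\begin{theorem}[Limits]\label{thm-limits}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] There are two matrices of corank $n-2$ that give the same $f$ and have different kernels. In particular, no symmetry of $HC_n$ relates them.
\item[(ii)] If $|\F|<n$, no algorithm that queries $f$ only on $\F^m$ solves Problem \ref{prob}, even for $c=0$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite{Dew26} & This work\\ \hline\hline
Characteristic & $0$ or $>n$ & any\\ \hline
Field size & $>3n^5$ & any (extension queries if $|\F|<n$)\\ \hline
Corank, finding $A$ & $0$ & up to $n-30\sqrt n$\\ \hline
Corank, deciding existence & $0$ & below $n/3$, for large $n$\\ \hline
Finding $A$ at corank $0$ & randomised & deterministic from one non-zero point\\ \hline
\end{tabular}
\caption{Equivalence tests for $HC_n$.}
\end{table}

We leave three questions open: soundness for $c\ge n/3$, coranks between $n-30\sqrt n$ and $n-2$, and finding the non-zero point deterministically.

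\subsection{Proof Techniques}

Let $L$ be the image of $A$, so that $f$ is the restriction of $HC_n$ to $L$ in unknown coordinates. We use the linear relations among the second derivatives of $f$ in place of its symmetries. A degeneration replaces $L$ by a coordinate subspace, that is, by a digraph with at most $c$ missing edges. Such a digraph has enough Hamiltonian cycles to show that restricting to $L$ creates no new relations. The algorithm has four stages.
\begin{enumerate}
\item \emph{Finding the lines.} The relations determine a space of $4$-tensors. Its decomposition exposes vectors of $L$ that are supported on a single row or a single column.
\item \emph{Separating rows from columns.} Leading coefficients of $f$ along these vectors reveal the part of $L$ supported on a given set of lines. The dimensions of these parts show which lines are parallel.
\item \emph{Recovering $A$.} At a point that vanishes on row $i$ and column $j$, the gradient of $f$ is a multiple of the form $x_{ij}$. The scalars are read off from degenerations of $f$.
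\item \emph{Verification.} The usual self-reduction of $HC_n$ leaves $L$. We first extend the black box to a subspace whose equations involve only a $c\times c$ block, and then give a self-reduction that stays in such subspaces.
\end{enumerate}
Theorem \ref{thm-det} holds because the relations can be read from the Taylor expansion of order $12$ at \emph{any} point where $f\neq0$. Appendix \ref{app-comp} identifies the ideas taken from earlier work.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations and Definitions}

We write $H=HC_n$ and $V=\F^E$, and extend scalars to $\K$ without comment. An edge is identified with its unit vector. For $X\subseteq E$, the span of $X$ is $V_X$, the projection onto it is $\pi_X$, and the indicator vector is $\mathbf 1_X$. We write $\partial_v$ for a directional derivative and $\partial_P=\prod_{e\in P}\partial_e$. A polynomial \emph{vanishes on} a subspace if its restriction is the zero polynomial.

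A \emph{line} is a row (the edges leaving a vertex) or a column (the edges entering a vertex). That vertex is the \emph{index} of the line. Two rows, or two columns, are \emph{parallel}. Row $i$ \emph{crosses} column $j$ if $i\ne j$. The reverse of an edge $e$ is $\bar e$. Two edges \emph{conflict} if they lie on a common line or are reverses of each other, so each edge conflicts with itself. Otherwise they are \emph{compatible}.

\begin{observation}\label{obs-clique}
Only $e$ and $\bar e$ conflict with both $e$ and $\bar e$, since a line through $e$ is disjoint from a line through $\bar e$. Hence a set of pairwise conflicting edges lies on a line or has the form $\{e,\bar e\}$.
\end{observation}

Let $\Gamma^dW\subseteq W^{\otimes d}$ be the space of tensors invariant under permuting the factors. It is dual to the degree-$d$ forms on $W$, so over an infinite field it is spanned by the tensors $w^{\otimes d}$. We view elements of $\Gamma^2W$ as symmetric matrices. For a polynomial $g$ on $W$ and $M\in\Gamma^2W$, put
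\[
D_Mg(y)=\sum_{a\le b}M_{ab}\,[z_az_b]\,g(y+z),\qquad Q(g)=\{M:D_Mg=0\}.
\]
Here $[\,\cdot\,]$ extracts a coefficient. The operator $D_M$ pairs $M$ with the quadratic part of $g(y+z)$, so it does not depend on the basis. In every characteristic, $D_M(H\circ A)=(D_{AMA^T}H)\circ A$.

\subsection{Algebraic and algorithmic preliminaries}

Interpolation gives black boxes for Taylor coefficients of bounded order, and for any coefficient along a curve of polynomial degree. Random choices are made from a set of $n^{C_0}$ elements of $\K$. We will need $n^{O(1)}$ non-zero polynomials of degree $n^{O(1)}$ to be non-zero at random points, and this holds with high probability \cite{Sch80}. Proofs for this section are in Appendix \ref{app-prelim}.

\begin{lemma}[Linear relations, \cite{Kay11}]\label{lem-rel}
Given black boxes for $r$ polynomials of degree $n^{O(1)}$ whose span has dimension $n^{O(1)}$, their linear relations can be computed by a randomised algorithm in polynomially many steps.
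\end{lemma}

\begin{lemma}[Simulating extension queries]\label{lem-ext}
If $|\F|\ge n$, a query to $f$ on $\K^m$ can be answered with $n^{O(1)}$ queries on $\F^m$.
\end{lemma}

\begin{lemma}[Completing paths]\label{lem-cycle}
Let $P$ be a set of $r$ edges forming vertex-disjoint paths. If $B\subseteq E$ is empty or $|B|\le n-r-2$, then some Hamiltonian cycle contains $P$ and avoids $B\setminus P$. If $P$ consists of three vertex-disjoint edges and $|B|\le n-8$, their cyclic order can also be prescribed. The cycle can be found in randomised polynomial time, and deterministically if $B=\emptyset$.
\end{lemma}

\section{Derivatives and Linear Sections of $HC_n$}\label{sec-struct}

All results of this section hold over every field. They are proved in Appendix \ref{app-struct}.

\subsection{Degeneration to a digraph}

Number the rows from $1$ to $n$, and independently the columns. Give the edge in the row numbered $i$ and the column numbered $j$ the weight $w(e)=ni+j$. These weights are distinct. A polynomial is \emph{isobaric} if all its monomials have the same total weight. Both $H$ and its derivatives $\partial_PH$ are isobaric.

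For $v\ne0$, let $\ini(v)$ be the lightest edge in its support. For a subspace $U$, let $\ini(U)=\{\ini(v):0\ne v\in U\}$. Then $|\ini(U)|=\dim U$, and $U'\subseteq U$ implies $\ini(U')\subseteq\ini(U)$.

\begin{lemma}\label{lem-degen}
Let $U\subseteq V$ be a subspace and $g$ a polynomial on $V$ of degree at most $n$.
\begin{enumerate}
\item[(a)] If $g$ vanishes on $U$, its isobaric component of largest weight vanishes on $V_{\ini(U)}$.
\item[(b)] If $g$ is isobaric of known weight and $U$ is known, a black box for $g$ on $U$ gives one on $V_{\ini(U)}$.
\item[(c)] Let $v\ne0$. If some Hamiltonian cycle through $\ini(v)$ has all its other edges in $\ini(U)$, then $\partial_vH$ does not vanish on $U$.
\end{enumerate}
\end{lemma}

\subsection{Relations among second derivatives}

\begin{proposition}\label{prop-deriv}
Let $L=V$, or let $L\subseteq V$ have codimension at most $n-4$. For $0\ne v\in V$, the derivative $\partial_vH$ does not vanish on $L$. For $M\in\Gamma^2V$, the derivative $D_MH$ vanishes on $L$ if and only if $M_{ee'}=0$ for all compatible $e,e'$.
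\end{proposition}

\begin{proposition}\label{prop-diag}
A matrix $B$ satisfies $BM+MB^T\in Q(H)$ for all $M\in Q(H)$ if and only if it is diagonal.
\end{proposition}

In particular, every symmetry of $H$ normalises the algebra of diagonal matrices, and so is a permutation matrix times a diagonal matrix. This removes the field size hypothesis from \cite[Theorem 2]{Dew26} as well.

\begin{proposition}\label{prop-order}
Suppose that $H(a)\ne0$. Then every non-zero $D_MH$ vanishes at $a$ to order at most $10$, and every non-zero $\partial_vH$ to order at most $11$.
\end{proposition}

\subsection{Lines in a linear section}

\begin{proposition}\label{prop-tensor}
Let $L'\subseteq V$ be a subspace with no non-zero vector supported on a pair $\{e,\bar e\}$. For each line $s$ put $W_s=L'\cap V_s$. Let $Z$ be the space of tensors in $\Gamma^4L'$ that are supported on tuples of pairwise conflicting edges. Then $Z=\sum_s\Gamma^4W_s$, and the sum $Y=\sum_s\Gamma^2W_s$ is direct. A map $\psi\in\operatorname{End}(Y)$ satisfies $(\psi\otimes1)Z\subseteq Z$ if and only if it is a scalar on each $\Gamma^2W_s$.
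\end{proposition}

Now let $L\subseteq V$ have codimension at most $c$. For a set $S$ of lines, let $E_S$ be their union and put
\[
\Lambda_S=L\cap V_{E_S},\qquad \rho(S)=|E_S|-\dim\Lambda_S .
\]
The number $\rho(S)$ is the dimension of the image of $V_{E_S}$ in $V/L$. Thus $\rho$ is monotone, submodular and at most $c$.

\begin{proposition}\label{prop-kernel}
For each line $s$, let $W_s\subseteq L\cap V_s$ have codimension at most $c+2$ in $V_s$. Let $S$ be a set of $k\ge1$ lines. Assume one of the following:
\begin{enumerate}
\item[(a)] $2k+c+4\le n$ and $U=\sum_{s\in S}W_s$;
\item[(b)] $c\le n-6$, $k\le n-1$, the lines of $S$ are parallel, and $U=\Lambda_{S\setminus\{s\}}+W_s$ for some $s\in S$.
\end{enumerate}
Then $\Lambda_S$ is the set of $v\in L$ such that $[t^k]\,(\partial_vH)(x+tu)$ vanishes for $(x,u)\in L\times U$.
\end{proposition}

\subsection{Self-reducibility on a linear section}

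\begin{lemma}[Enlarging the domain]\label{lem-enlarge}
Suppose we are given $L\subseteq V$ of codimension at most $c$ and a black box for a polynomial $g$ on $L$ of degree at most $n$. In $n^{O(1)}$ randomised steps we can construct a subspace $L^+\supseteq L$ that contains $V_s$ for all but at most $c$ rows $s$, together with a black box for a polynomial $g^+$ on $L^+$ of degree at most $n$. If $g=H|_L$, then $g^+=H|_{L^+}$. The same holds for columns.
\end{lemma}

Call a subspace $U\subseteq V$ \emph{wide} if there are vertex sets $I,J$ such that $U$ contains every edge outside $I\times J$, and $\Omega=[n]\setminus(I\cup J)$ satisfies $|\Omega|>|I|$. When $I=\emptyset$ we take $J=\emptyset$.

To \emph{contract} the edge $(a,j_0)$ in $x\in V$, delete row $a$, column $j_0$ and the entry $(j_0,a)$, and rename row $j_0$ as row $a$. The value of $HC_{n-1}$ at the result is $\partial_{aj_0}H(x)$.

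\begin{lemma}[Self-reduction]\label{lem-self}
Let $n\ge3$ and let $U$ be wide. Choose $a\in I$, or any $a$ if $I=\emptyset$, and choose $j_0\in\Omega\setminus\{a\}$. The image $U'$ of $U$ under contraction of $(a,j_0)$ is wide, with $I\setminus\{a\}$ in place of $I$. For $x\in U$, the value $HC_n(x)$ is an explicit signed sum of $O(n^4)$ terms. Each term is a monomial of degree at most $3$ times the value of $HC_{n-1}$ at a point of $U'$ that depends affinely on $x$.
\end{lemma}

\section{Equivalence Testing for $HC$}\label{sec-algo}

In Sections \ref{sec-scale}--\ref{sec-corank} we assume that $f=H\circ A$, where $A$ is over $\F$ and has corank at most $c$. On other inputs, an algorithm rejects if it cannot carry out an instruction or exceeds its time bound. Proofs are in Appendix \ref{app-algo}.

By Proposition \ref{prop-deriv}, $\ker A=\{v:\partial_vf=0\}$. To \emph{remove redundant variables}, we compute this space and restrict $f$ to a complement spanned by coordinate vectors. The output is later extended by zero on $\ker A$. After the restriction $A$ is injective, and the analysis identifies the domain of $f$ with $L=\operatorname{im}A$.

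\subsection{Recovering a scaling}\label{sec-scale}

For non-zero scalars $\sigma_e\in\F$, write $H^\sigma(x)=H((\sigma_ex_e)_e)$.

\begin{proposition}\label{prop-scale}
Let $G\subseteq E$ omit at most $n-8$ edges. From a black box for $H^\sigma$ on $V_G$, we can compute in $n^{O(1)}$ steps the restriction of $\tau\sigma$ to $G$, for some standard scaling $\tau$ over $\F$. The algorithm is deterministic if $G=E$.
\end{proposition}

\subsection{The full-rank case}

\begin{algorithm}[H]
\caption{Corank $0$, given a point $a$ with $f(a)\ne0$}\label{alg-full}
\begin{enumerate}
\item Use the Taylor coefficients of order at most $12$ at $a$ to remove redundant variables and to compute $Q(f)$.
\item Compute the algebra $\{B:BM+MB^T\in Q(f)\text{ for all }M\in Q(f)\}$. Pass to a basis of common eigenvectors, each with first non-zero entry $1$.
\item Label the basis vectors by edges, and recover the scaling.
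\end{enumerate}
\end{algorithm}

Appendix \ref{app-det} gives the details and proves Theorem \ref{thm-det}.

\subsection{The rank-deficient case}\label{sec-corank}

Let $0\le c\le n-30\sqrt n$ and $h=\lceil\sqrt n\,\rceil$. For a line $s\notin S$, define
\[
\delta(s\mid S)=n-1-\dim\Lambda_{S\cup\{s\}}+\dim\Lambda_S .
\]

\begin{algorithm}[H]
\caption{Finding the rows and the columns}\label{alg-lines}
\begin{enumerate}
\item Remove redundant variables and compute $Q(f)$. Let $L'$ be the common kernel of two random linear forms on $L$. Compute the $2n$ spaces $W_s$ of Proposition \ref{prop-tensor}. They serve as names for the lines.
\item Start with $S_0=\emptyset$. While some $s\notin S_0$ has $\delta(s\mid S_0)>2h$, add it to $S_0$.
\item Fix $s_*\notin S_0$. Split the other lines outside $S_0$ into as few blocks of size at most $10h$ as possible. For each block, start from $S=S_0$, add the lines of the block one at a time, and mark those whose addition increases $\delta(s_*\mid S)$. Let $T$ consist of $2h+2$ marked lines.
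\item Declare the lines of $T$ to be rows. Declare $s\notin S_0\cup T$ a row if $\delta(s\mid S_0\cup T)\le2h$, and a column otherwise.
\item Let $R$ consist of $n-h$ of these rows. Declare $s\in S_0$ a row if $\Lambda_{\{s\}}\cap\Lambda_R=0$, and a column otherwise.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop-lines}
Algorithm \ref{alg-lines} takes $(mn)^{O(1)}$ steps and, with high probability, identifies the rows and columns correctly up to transposition. Afterwards $\Lambda_S$ can be computed for any set $S$ of at most $n-1$ parallel lines.
\end{proposition}

\begin{algorithm}[H]
\caption{Recovering $A$}\label{alg-A}
\begin{enumerate}
\item For each row $r$ and column $s$, compute the space $U_{rs}$ of vectors in $L$ that are zero on $r\cup s$. Pick a random $u\in U_{rs}$. Let $\ell_{rs}$ be the form $v\mapsto\partial_vf(u)$, scaled to have first non-zero coefficient $1$ unless it is zero.
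\item Let $\ell=(\ell_{rs})$, so that $f=H^\sigma\circ\ell$ for some unknown $\sigma$. Compute $G=\ini(\ell(L))$ and a black box for $H^\sigma$ on $V_G$.
\item Use the second derivatives of this black box to match each row with the column of the same index.
\item Recover $\sigma$ on $G$ by Proposition \ref{prop-scale}, and then on each edge $e\notin G$ with $\ell_e\ne0$. Output the matrix with rows $\sigma_e\ell_e$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop-A}
Algorithm \ref{alg-A} takes $(mn)^{O(1)}$ steps and, with high probability, outputs $\gamma A$ for a standard symmetry $\gamma$ over $\F$.
\end{proposition}

\subsection{Verification}

\begin{proposition}\label{prop-verify}
Given a black box for any $f$ of degree at most $n$ and a matrix $A$ of corank less than $n/3$, we can test whether $f=H\circ A$ in $(mn)^{O(1)}$ randomised steps.
\end{proposition}

\paragraph{Proof of Theorem \ref{thm-main}.}
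For $c=0$, run Algorithm \ref{alg-full} at a random point. For $c>0$, run Algorithms \ref{alg-lines} and \ref{alg-A}. Part (i) follows from Theorem \ref{thm-det} and Proposition \ref{prop-A}. For (ii), accept only if the output has entries in $\F$, has corank at most $c$, and passes the test of Proposition \ref{prop-verify}. Lemma \ref{lem-ext} simulates the queries when $|\F|\ge n$.

Finally, suppose that $A_1$ and $A_2$ have corank at most $n-30\sqrt n$ and give the same $f$. For each $i$, the output of Algorithm \ref{alg-A} lies in the orbit of $A_i$ under the standard symmetries with probability above $1/2$. The two orbits therefore meet, so they coincide.\qed

\medskip
Over $\Q$, we store every subspace in reduced echelon form. The size of each $\Lambda_S$ is then polynomial in that of $A$. Apart from the iteration that produces these spaces, the algorithms compose a bounded number of polynomial time stages of interpolation, linear algebra and root finding. This gives the bit bounds in Remark 3.

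\appendix

\section{Comparison with Earlier Work}\label{app-comp}

\paragraph{Comparison with \cite{Dew26}.} That paper diagonalises the Lie algebra of $f$, recovers a permutation and a scaling, and verifies the result. Much of its structure theory already holds in every characteristic. It determines which second partials of $H$ vanish, which is our conflict relation, and uses them to find the permutation. Our labelling at corank $0$ does the same. Proposition \ref{prop-scale} extends its scaling test to incomplete digraphs by a different argument. Its verification rests on the downward self-reducibility of $HC$, credited there to Zhang and Bai, and parallels the test for the Permanent in \cite{KI04}. That self-reduction is the case $I=\emptyset$ of Lemma \ref{lem-self}.

\paragraph{Other sources.} Relations among second derivatives were used for ET in \cite{Kay11}, for the elementary symmetric polynomials. That paper also removes redundant variables by means of first derivatives. Degenerating a subspace by row and column scalings is a standard tool, used in \cite{CI15} to study linear spaces on permanental varieties. Splitting a space by an algebra of endomorphisms follows the adjoint algebra method of \cite{GKS20}, which \cite{CGK23} applies to unions of subspaces.

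\section{Missing Proofs from Sections 1 and \ref{sec-prelim}}\label{app-prelim}

\subsection{Proof of Theorem \ref{thm-limits}}
(i) Use variables $y_e$, $e\in E$. Let $A$ set $x_{1j}=0$ for $j\ge3$, and $x_e=y_e$ otherwise. Let $A'$ be the same, except that $x_{21}=y_{13}$. Both have corank $n-2$, and their kernels differ. Every surviving cycle uses $(1,2)$ and so avoids $(2,1)$. Hence $H\circ A=H\circ A'$.

(ii) Let $q=|\F|<n$ and take two new variables $z_1,z_2$. The polynomials $H(x)$ and $H(x)+z_1^{n-1}z_2-z_1^{n-q}z_2^q$ agree on $\F^{N+2}$. The derivatives of the second with respect to the $x_e$ and $z_2$ are $N+1$ linearly independent polynomials. It is therefore not of the form $H\circ A$.\qed

\subsection{Proofs of Lemmas \ref{lem-rel} and \ref{lem-ext}}
For Lemma \ref{lem-rel}, draw random points one at a time. If a non-zero element of the span vanishes at all points drawn so far, then with high probability it does not vanish at the next one. Once the number of points reaches the dimension of the span, evaluation is injective on the span, and it remains to solve a linear system.

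For Lemma \ref{lem-ext}, we may assume $\K\ne\F$. As $q=|\F|\ge n$, the degree $d=[\K:\F]$ is bounded. A point of $\K^m$ is a $\K$-linear combination of $d$ points $a_i\in\F^m$, so it suffices to interpolate the form $f(\sum_iz_ia_i)$ from its $q^d=|\K|$ values on $\F^d$. These values determine it, because a form of degree $n\le q$ that is zero on $\F^d$ is the zero form. This is clear for $d=1$. For $d\ge2$, induction shows that the form is divisible by the equations of all rational hyperplanes, and there are more than $q$ of them.\qed

\subsection{Proof of Lemma \ref{lem-cycle}}
If $B=\emptyset$, join the paths and the remaining vertices in any desired order. Otherwise contract $P$, which leaves $\nu=n-r$ vertices. A uniformly random Hamiltonian cycle on them uses each edge with probability $1/(\nu-1)$. So the expected number of edges from $B\setminus P$ is at most $1-1/(\nu-1)$, and a sample succeeds with probability at least $1/(\nu-1)$.

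Now condition on the cyclic order of three contracted vertices. Given any edge that does not join two of them, both orders are equally likely, so the probability of that edge is unchanged. Three of the six other edges get probability $2/(\nu-1)$, and three get probability $0$. The expectation is at most $(|B|+3)/(n-4)\le1-1/(n-4)$.\qed

\section{Missing Proofs from Section \ref{sec-struct}}\label{app-struct}

\subsection{Proof of Lemma \ref{lem-degen}}
Take a basis $(v_e)_{e\in\ini(U)}$ of $U$ in which $v_e$ is $e$ plus a combination of heavier edges. For $z\in V_{\ini(U)}$, put $u(t)=\sum_ez_et^{-w(e)}v_e$, and define $p(t)$ by $p(t)_e=t^{w(e)}u(t)_e$. Then $p$ is a polynomial curve of degree at most $n^2$ with $p(0)=z$. Let $g_\omega$ be the component of $g$ of weight $\omega$, and let $\omega^*$ be the largest weight that occurs. We have
\[
t^{\omega^*}g(u(t))=\sum_\omega t^{\omega^*-\omega}g_\omega(p(t)).
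\]
This is a polynomial in $t$ of degree $n^{O(1)}$ with constant term $g_{\omega^*}(z)$. For $t\ne0$, the point $u(t)$ lies in $U$. This proves (a), and interpolation gives (b).

For (c), let $e=\ini(v)$. The component of $\partial_vH$ of largest weight is $v_e\partial_eH$. By hypothesis it has a monomial supported in $\ini(U)$. Apply (a).\qed

\subsection{Proof of Proposition \ref{prop-deriv}}
Let $B=E\setminus\ini(L)$, which is empty or has at most $n-4$ edges. The first claim follows from Lemmas \ref{lem-cycle} and \ref{lem-degen}(c).

No Hamiltonian cycle contains two distinct conflicting edges, and $H$ is multilinear. Hence
\[
D_MH=\sum_{\{e,e'\}\text{ compatible}}M_{ee'}\,\partial_e\partial_{e'}H .
\]
A monomial of $\partial_e\partial_{e'}H$ is a cover of the vertices by two disjoint paths, possibly trivial. There is only one way to close it to a Hamiltonian cycle, so different summands share no monomial. By Lemma \ref{lem-cycle}, each $\partial_e\partial_{e'}H$ in the sum has a monomial supported in $\ini(L)$. So if some coefficient $M_{ee'}$ in the sum is non-zero, the component of largest weight does not vanish on $V_{\ini(L)}$. Apply Lemma \ref{lem-degen}(a).\qed

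\subsection{Proof of Proposition \ref{prop-diag}}
By Proposition \ref{prop-deriv}, $Q(H)$ consists of the symmetric matrices supported on conflicting pairs. So diagonal matrices satisfy the condition.

Suppose that $B$ satisfies it and $B_{ge}\ne0$ for some $g\ne e$. Let $e'\ne g$ conflict with $e$, where $e'=e$ is allowed. Let $M$ have ones at $(e,e')$ and $(e',e)$, and zeros elsewhere. The $(g,e')$ entry of $BM+MB^T$ is $B_{ge}$, so $g$ conflicts with $e'$. Thus $g$ conflicts with every edge that conflicts with $e$. Observation \ref{obs-clique} forces $g=\bar e$. But $\bar e$ is compatible with the other edges in the row of $e$, and there is such an edge since $n\ge3$.\qed

\subsection{Proof of Proposition \ref{prop-order}}
If $n\le12$, then $D_MH$ has degree at most $10$. So let $n\ge13$. Choose compatible edges $e=(i,j)$ and $e'=(k,l)$ with $M_{ee'}\ne0$, and let $X$ be the set of their endpoints. Group the terms of $H(a)$ by the set $P$ of cycle edges that meet $X$. For some such $P$ we have $\partial_PH(a)\ne0$.

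The set $P$ has at most $8$ edges. It is a union of segments, each with two distinct ends outside $X$ and with its interior in $X$. Move all vertices of $X$ into one segment, ordered so that it traverses $e$ and $e'$, and replace every other segment by the edge joining its ends. Call the result $P'$. The same edge sets complete $P$ and $P'$ to Hamiltonian cycles, so $|P'|=|P|$ and $\partial_{P'}H=\partial_PH$.

Form $a'$ from $a$ by setting columns $j,l$ to zero and overwriting each row that meets $P'$ with the corresponding row of $\mathbf 1_{P'\setminus\{e,e'\}}$. Rows $i,k$ are now zero. A cycle that contributes to $\partial_g\partial_{g'}H(a')$ must have $\{g,g'\}=\{e,e'\}$ or $\{g,g'\}=\{(i,l),(k,j)\}$, and must contain $P'\setminus\{e,e'\}$. The second case creates a loop or a short cycle, because $e$ and $e'$ lie on the same segment. As $\partial_{P'}H$ involves none of the changed entries,
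\[
D_MH(a')=M_{ee'}\,\partial_{P'}H(a)\ne0 .
\]
The vector $a'-a$ is supported on at most $10$ lines. So $D_MH(a+t(a'-a))$ is a non-zero polynomial in $t$ of degree at most $10$, which proves the first bound.

If $v_e\ne0$ and $e'$ is compatible with $e$, then $\partial_{e'}\partial_vH=D_MH\ne0$ for $M=v\otimes e'+e'\otimes v$. This gives the second bound for every $n\ge3$.\qed

\subsection{Proof of Proposition \ref{prop-tensor}}
The hypothesis and the conclusions are linear conditions, so we may assume that the field is algebraically closed. Clearly $\Gamma^4W_s\subseteq Z$.

Let $T\in Z$. Each fibre $T(\cdot,e_2,e_3,e_4)$ lies in $L'$. If $\{e_2,e_3,e_4\}=\{e,\bar e\}$, the fibre is supported on $\{e,\bar e\}$ and so is zero. A $4$-tuple whose set of entries is $\{e,\bar e\}$ still contains both after a suitable entry is removed. By Observation \ref{obs-clique}, $T$ is therefore supported on tuples that lie on a line.

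Let $T_s$ be the restriction of $T$ to tuples from the line $s$, and let $\kappa:V\to V/L'$ be the quotient map. Note that $\kappa(e)\ne0$ for all $e$. If $e_2,e_3,e_4\in s$ are not all equal, then $s$ is the only line containing them, so $T_s$ and $T$ have the same fibre there. Hence
\[
(\kappa\otimes1\otimes1\otimes1)T_s=\sum_{e\in s}\mu_e\otimes e^{\otimes3}
\]
for some $\mu_e\in V/L'$. Apply $\kappa$ to the second factor as well. Symmetry gives $\mu_e\otimes\kappa(e)=\kappa(e)\otimes\mu_e$, so $\mu_e=t_e\kappa(e)$ for a scalar $t_e$. The tensor $T_s'=T_s-\sum_{e\in s}t_ee^{\otimes4}$ is symmetric and is killed by $\kappa$ in the first factor. Thus $T'_s\in\Gamma^4W_s$. The difference $T-\sum_sT'_s$ is supported on constant tuples and has its fibres in $L'$, so it is zero. This proves $Z=\sum_s\Gamma^4W_s$.

Suppose that $\sum_sM_s=0$ with $M_s\in\Gamma^2W_s$. Two distinct edges lie on at most one common line, so every $M_s$ is diagonal. Its columns lie in $L'$, so $M_s=0$. Thus the sum $Y$ is direct.

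Regard $Z$ as a subspace of $Y\otimes Y$. A map that is a scalar on each summand preserves $Z$. Conversely, let $(\psi\otimes1)Z\subseteq Z$ and $0\ne w\in W_s$. Then $\psi(w\otimes w)\otimes w\otimes w$ is symmetric, so $w\otimes w$ is an eigenvector of $\psi$. Hence $W_s$ is covered by the closed sets $\{w:\psi(w\otimes w)=\lambda\, w\otimes w\}$, one for each eigenvalue $\lambda$. As $W_s$ is irreducible, one of them is all of $W_s$, and $\psi$ equals that $\lambda$ on $\Gamma^2W_s$.\qed

\subsection{Proof of Proposition \ref{prop-kernel}}
Let $X$ be the set of edges on exactly one line of $S$, and let $O=E\setminus E_S$. A Hamiltonian cycle has one edge on each line. It therefore has at most $k$ edges in $E_S$, with equality exactly when they all lie in $X$. For $u\in V_{E_S}$ this gives
\[
[t^k]\,(\partial_vH)(x+tu)=(\partial_{\pi_Ov}H)(\pi_Xu+\pi_Ox).
\]
If $v\in\Lambda_S$, the right side is zero. Otherwise let $e=\ini(\pi_Ov)$. By Lemma \ref{lem-degen}(c), applied to $\pi_XU\oplus\pi_OL$, it suffices to find a Hamiltonian cycle through $e$ whose other edges lie in $\ini(\pi_XU)\cup\ini(\pi_OL)$. Put $B_O=O\setminus\ini(\pi_OL)$. Since $\dim\pi_OL=\dim L-\dim\Lambda_S$, we have $|B_O|\le c-\rho(S)$.

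\emph{Case (a).} For each $s\in S$ in turn, we choose $e_s\in\ini(\pi_XW_s)$ joining the index of $s$ to a \emph{fresh} vertex. A vertex is fresh if it is not the index of a line of $S$, not an endpoint of $e$, and not used in an earlier choice. There are at least $n-2k-1\ge c+3$ fresh vertices, and the corresponding edges of $s$ lie in $X$. The set $\ini(\pi_XW_s)$ omits at most $c+2$ edges of $s\cap X$. So the choice is possible.

The edges $e$ and $e_s$, $s\in S$, have distinct tails and distinct heads. They contain no cycle, because each $e_s$ has an endpoint of degree one. As $|B_O|\le c\le n-k-3$, Lemma \ref{lem-cycle} completes them to a Hamiltonian cycle whose new edges avoid $B_O$. The new edges lie in $O$, since each line of $S$ is already used.

\emph{Case (b).} Here $X=E_S$. The edge $e$ is not on $s$, so it conflicts with at most two edges of $s$. As $\dim W_s\ge n-3-c\ge3$, some $e_s\in\ini(W_s)$ is compatible with $e$. Put $S'=S\setminus\{s\}$ and $B=B_O\cup(E_{S'}\setminus\ini(\Lambda_{S'}))$. Then $|B|\le c-\rho(S)+\rho(S')\le c$. Apply Lemma \ref{lem-cycle} to $\{e,e_s\}$ and $B$.\qed

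\subsection{Proof of Lemma \ref{lem-enlarge}}
Let $L_i$ be the projection of $L$ to row $i$. Put $\hat L=\bigoplus_iL_i$, and let $\kappa:\hat L\to\hat L/L$ be the quotient map. Take a generic point $x=(x_1,\dots,x_n)$ of $\hat L$, and consider the vectors $z_i=\kappa(x_i)$ over the field of rational functions in $x$. Let $I$ be the set of $i$ for which $z_i$ is not in the span of the other $z_j$. These vectors are independent, so $|I|\le\dim(\hat L/L)$. Choose a basis $(z_i)_{i\in B}$ from among the $z_i$ with $i\notin I$. The sets $I$ and $B$ are found by rank computations at a random point.

Put $L^+=L+\sum_{i\notin I}L_i$. It contains all of row $i$ unless $i\in I$ or $L_i$ is a proper subspace of that row. The number of exceptions is at most $\dim(\hat L/L)+\dim(V/\hat L)\le c$.

No linear relation among the $z_j$ involves an index in $I$. So for $i\notin I$, the vector $z_i$ is in the span of the $z_j$ with $j\notin I\cup\{i\}$. Those $z_j$ do not depend on $x_i$, and specialising $x_i$ shows that their span contains all of $\kappa(L_i)$. Hence $(z_i)_{i\in B}$ is a basis of $\kappa(L^+)$ over the function field.

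Now let $x$ be a generic point of $L^+$. Its rows outside $I$ are still independent generic points of the $L_i$. Also $\sum_{i\notin B}z_i=\kappa(x)-\sum_{i\in B}z_i$ lies in $\kappa(L^+)$. So there are unique rational functions $d_i(x)$ with
\[
\sum_{i\in B}d_iz_i+\sum_{i\notin B}z_i=0 .
\]
No $d_i$ is identically zero. Indeed, as $i\notin I$, some $z_j$ with $j\notin I\cup B$ has a non-zero $i$-th coordinate in the basis. Replacing $x_j$ by $0$ keeps $x$ in $L^+$ and changes $d_i$.

Let $x'$ be $x$ with row $i$ multiplied by $d_i$ for each $i\in B$. Then $\kappa(x')=0$, so $x'\in L$. Define the rational function
\[
\varphi(x)=g(x')\Big/\prod_{i\in B}d_i(x).
\]
If $g=H|_L$ then $\varphi=H|_{L^+}$, because $H$ is linear in each row.

By Cramer's rule, each $d_i$ is a ratio of polynomials of degree at most $n$. So at a random $p\in L^+$, the $z_i$ with $i\in B$ are independent and all $d_i$ are non-zero. Let $g^+$ be the Taylor polynomial of $\varphi$ at $p$ of order $n$. It is a polynomial of degree at most $n$ for every $g$, and it equals $H|_{L^+}$ if $g=H|_L$.

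To evaluate $g^+(x)$, work along $p+t(x-p)$ modulo $t^{n+1}$. Solve for the $d_i$, interpolate $g$ on the truncated curve $x'(t)$, which lies in $L$, and divide by $\prod_id_i$. The sum of the $n+1$ coefficients is $g^+(x)$. The statement for columns follows by transposition.\qed

\subsection{Proof of Lemma \ref{lem-self}}
The space $U'$ contains every edge outside $(I\setminus\{a\})\times J$. If $I\ne\emptyset$, then $|I|$ drops by one and $|\Omega|$ drops by at most one. So $U'$ is wide.

For $j\in\Omega\setminus\{a\}$, exchanging the vertices $j$ and $j_0$ fixes the entries in $I\times J$ and hence preserves $U$. It turns $\partial_{aj}H$ into $\partial_{aj_0}H$. So a value of $\partial_{aj}H$ on $U$ is a value of $HC_{n-1}$ on $U'$. Since $H=\sum_bx_{ab}\partial_{ab}H$, it remains to treat $\partial_{ab}H$ for $b\notin\Omega$. This case arises only if $I\ne\emptyset$, and then $a\in I$.

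As $|\Omega|>|I|$, every Hamiltonian cycle has a vertex $j\in\Omega$ whose predecessor is outside $I$. Classify the cycles by the least such $j$, its predecessor $p$ and its successor $q$. Let $x^{(j)}$ be $x$ with the entries $(p',j')$ set to zero for all $p'\notin I$ and all $j'\in\Omega$ with $j'<j$. Then $x^{(j)}\in U$, and
\[
\partial_{ab}H(x)=\sum_{j\in\Omega}\ \sum_{p\notin I}\ \sum_q x^{(j)}_{pj}\,x^{(j)}_{jq}\,(\partial_{ab}\partial_{pj}\partial_{jq}H)(x^{(j)}),
\]
where $p,j,q$ are distinct. Moving $j$ from between $p$ and $q$ to between $a$ and $b$ is a bijection on the relevant cycles that keeps all other edges. Hence
\[
\partial_{ab}\partial_{pj}\partial_{jq}H=\partial_{jb}\partial_{pq}(\partial_{aj}H).
\]
The edges $(j,b)$ and $(p,q)$ belong to $U$, because their tails are outside $I$. By multilinearity, the right side at $x^{(j)}$ is a signed sum of four values of $\partial_{aj}H$ on $U$.\qed

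\section{Missing Proofs from Section \ref{sec-algo}}\label{app-algo}

\subsection{Proof of Proposition \ref{prop-scale}}
For a Hamiltonian cycle $C\subseteq G$, a query at $\mathbf 1_C$ returns $\sigma(C)=\prod_{e\in C}\sigma_e$. Call a column \emph{full} if it is contained in $G$. At least $8$ columns are full.

Let $i,i',j,j'$ be distinct vertices with $\{i,i'\}\times\{j,j'\}\subseteq G$. We first compute the cross-ratio $\sigma_{ij}\sigma_{i'j'}/(\sigma_{ij'}\sigma_{i'j})$. Choose full columns $b,b'$ and a vertex $r$ so that all seven vertices are distinct. Lemma \ref{lem-cycle} gives a cycle $C\subseteq G$ through $(i,j),(r,b'),(i',b)$ in this cyclic order. Replacing these edges by $(i,b'),(i',j),(r,b)$ gives another Hamiltonian cycle $C'\subseteq G$, and
\[
\frac{\sigma(C)}{\sigma(C')}=\frac{\sigma_{ij}}{\sigma_{i'j}}\cdot\frac{\sigma_{rb'}\sigma_{i'b}}{\sigma_{ib'}\sigma_{rb}} .
\]
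Repeat with $j'$ in place of $j$ and divide. The result is the cross-ratio.

Cross-ratios are unchanged by scaling rows and columns. Fix two full columns $p\ne q$. For each $j\ne p$, fix $r_j\notin\{p,q\}$ with $(r_j,j)\in G$. Scale the rows $i\ne p$, then the columns $j\ne p$, and then row $p$, to turn $\sigma$ into $\tilde\sigma$ with
\[
\tilde\sigma_{ip}=\tilde\sigma_{r_jj}=\tilde\sigma_{pq}=1 .
\]
Any other entry $\tilde\sigma_{ij}$ with $(i,j)\in G$ and $i\ne p$ is given by the cross-ratio on rows $i,r_j$ and columns $j,p$. After that, $\tilde\sigma_{pj}$ is given by the cross-ratio on rows $p,r_j$ and columns $j,q$. So $\tilde\sigma$ is known on $G$. The product of all the scaling factors is $\tilde\sigma(C)/\sigma(C)$ for any Hamiltonian cycle $C\subseteq G$. Dividing one row of $\tilde\sigma$ by this number gives $\tau\sigma$ with $\tau$ standard.\qed

\subsection{Proof of Theorem \ref{thm-det}}\label{app-det}
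By Proposition \ref{prop-order}, $\partial_vf=0$ exactly when $\partial_vf$ vanishes at $a$ to order greater than $11$. Likewise, $D_Mf=0$ exactly when it vanishes at $a$ to order greater than $10$. These are linear conditions on $v$ and $M$, determined by the Taylor coefficients of $f$ of order at most $12$. Each such coefficient is found by interpolation in at most $12$ variables. When removing redundant variables, we project $a$ along $\ker A$. This carries out Step 1.

Now $A$ is invertible. By Proposition \ref{prop-diag}, the algebra in Step 2 consists of the matrices $A^{-1}BA$ with $B$ diagonal. We split the space into eigenspaces of the elements of a basis of the algebra, one element at a time. The common eigenvectors are the multiples of the vectors $A^{-1}e$, and after normalisation they lie over $\F$. In the new basis, $f$ is $H^\sigma$ with its variables permuted, for some $\sigma$ over $\F$.

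Let $n\ge8$. The support of $Q(f)$ gives the conflict relation. By Observation \ref{obs-clique}, the lines are its maximal cliques with more than two elements, and each is determined by any two of its edges. Their intersection graph is $K_{n,n}$ minus a perfect matching. Its bipartition separates the rows from the columns, and the missing matching pairs the lines of equal index. This labels the variables up to a standard symmetry. Proposition \ref{prop-scale} with $G=E$ gives the scaling.

For $n\le7$, interpolate $f$ and try each of the boundedly many labellings. For a labelling with the correct monomials, we must solve the equations $\sigma(C)=(\text{coefficient of }C)$ in $\F^\times$. The Smith normal form of their fixed exponent matrix turns them into consistency checks and independent equations $z^d=\alpha$, which root finding solves. Any solution gives a valid matrix, and the true labelling has one.\qed

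\subsection{Proof of Proposition \ref{prop-lines}}
\emph{Step 1.} Lemma \ref{lem-rel} gives $\ker A$ and $Q(f)$. By Proposition \ref{prop-deriv}, $Q(f)$ consists of the elements of $\Gamma^2L$ supported on conflicting pairs. With high probability, the two random forms are jointly injective on each $L\cap V_{\{e,\bar e\}}$, so Proposition \ref{prop-tensor} applies to $L'$. We compute
\[
Z=\Gamma^4L'\cap(Q(f)\otimes L\otimes L),
\]
and we obtain $Y$ as the span of the contractions of $Z$ in its last two factors. The maps $\psi$ are the solutions of a linear system. Their common eigenspaces are the spaces $\Gamma^2W_s$, and one more contraction gives $W_s$. Each $W_s$ has codimension at most $c+2$ in $V_s$. In particular it is non-zero, so all $2n$ lines are found.

\emph{Computing $\Lambda_S$.} We have $n\ge900$ and $22h+c+4\le n$. So Proposition \ref{prop-kernel}(a) and Lemma \ref{lem-rel} compute $\Lambda_S$ whenever $|S|\le11h$. For at most $n-1$ parallel lines, part (b) computes it by adding one line at a time. Let $\crs(s,S)$ be the number of lines of $S$ that cross $s$. Adding $s$ to $S$ adds $n-1-\crs(s,S)$ edges to $E_S$, so
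\begin{equation}\label{eq-delta}
\delta(s\mid S)=\crs(s,S)+\bigl(\rho(S\cup\{s\})-\rho(S)\bigr).
\end{equation}
The term in brackets is non-negative and does not increase as $S$ grows.

\emph{Step 2.} While $|S_0|<h$, each addition raises $\rho(S_0)$ by more than $h$. Since $\rho\le c<h^2$, the loop ends with $|S_0|\le h-1$. Then $\delta(s\mid S_0)\le2h$ for all $s\notin S_0$. All sets used in Steps 2--4 have at most $11h$ lines.

\emph{Step 3.} At least $n-h$ lines outside $S_0$ cross $s_*$, and there are at most $n/(5h)+1$ blocks. If every block had at most $4h+1$ such lines, then
\[
n-h\le(4h+1)\Bigl(\frac n{5h}+1\Bigr)\le\frac{4n}5+\frac h5+4h+1 .
\]
This says $n\le26h+5$, which is false for $n\ge900$. So in some block, $\delta(s_*\mid S)$ rises from at most $2h$ to at least $4h+2$. By \eqref{eq-delta}, adding a line raises it by at most one, and only if that line crosses $s_*$. Hence at least $2h+2$ lines are marked. All marked lines cross $s_*$, so they are parallel. After transposing, we may assume that they are rows.

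\emph{Step 4.} Let $s\notin S_0\cup T$. If $s$ is a row, \eqref{eq-delta} gives $\delta(s\mid S_0\cup T)\le\delta(s\mid S_0)\le2h$. If $s$ is a column, it crosses at least $2h+1$ lines of $T$, so $\delta(s\mid S_0\cup T)>2h$.

\emph{Step 5.} A row in $S_0$ is disjoint from $E_R$. A column shares at least $n-h-1>c$ edges with $E_R$, so $L$ has a non-zero vector supported on those edges.\qed

\subsection{Proof of Proposition \ref{prop-A}}
We may replace $A$ by its image under a standard symmetry over $\F$ at any point.

\emph{Step 1.} The space $U_{rs}$ is $\Lambda_S\cap\Lambda_{S'}$, where $S$ consists of the rows other than $r$, and $S'$ of the columns other than $s$. Let $u\in U_{rs}$. A cycle contributes to $\partial_vH(u)$ only if its differentiated edge lies on both $r$ and $s$. So $\ell_{rs}=0$ if the two lines have the same index. If they meet in $e$, then
\begin{equation}\label{eq-grad}
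\partial_vH(u)=v_e\,\partial_eH(u).
\end{equation}
The set $\ini(U_{rs})$ omits at most $c$ of the edges outside $r\cup s$. By Lemmas \ref{lem-cycle} and \ref{lem-degen}(c), $\partial_eH(u)\ne0$ for a random $u$. Writing $\ell_e=\ell_{rs}$, row $e$ of $A$ is therefore $\sigma_e\ell_e$ with $\sigma_e\ne0$. We take $\sigma_e=1$ if that row is zero. As $A$ is over $\F$, the normalisation puts both $\ell_e$ and $\sigma_e$ over $\F$.

\emph{Step 2.} The space $\ell(L)$ is known and has codimension at most $c$ in $V$, and $f$ is a black box for $H^\sigma$ on it. The weights need only a numbering of the rows and a numbering of the columns, which we fix arbitrarily. Lemma \ref{lem-degen}(b) gives the black box on $V_G$, and $G$ omits at most $c$ edges.

\emph{Step 3.} Let $e,e'\in G$ lie on no common line. By Lemma \ref{lem-cycle}, $\partial_e\partial_{e'}H^\sigma$ vanishes on $V_G$ exactly when $e'=\bar e$. In that case, the row of $e$ and the column of $e'$ have the same index. Each vertex lies on $n-1>c$ disjoint pairs $\{e,\bar e\}$, so one of them is contained in $G$. Thus every row is matched. After relabelling the vertices, our labels are the true ones.

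\emph{Step 4.} Apply Proposition \ref{prop-scale} and replace $A$ by $\tau A$, so that $\sigma$ is known on $G$. Let $e\notin G$ lie on row $r$ and column $s$, with $\ell_e\ne0$. Put $U=\ell(U_{rs})$, and choose $v\in\ell(L)$ with $v_e\ne0$. Equation \eqref{eq-grad} holds for $H^\sigma$ as well, so it gives a black box for $\partial_eH^\sigma$ on $U$. Lemma \ref{lem-degen}(b) then gives one on $V_{\ini(U)}$.

We have $\ini(U)\subseteq G$, and $\ini(U)$ omits at most $c$ of the edges outside $r\cup s$. Use Lemma \ref{lem-cycle} to find a Hamiltonian cycle $C\ni e$ with $C\setminus\{e\}\subseteq\ini(U)$. A query at $\mathbf 1_{C\setminus\{e\}}$ returns $\prod_{e'\in C}\sigma_{e'}$, in which only $\sigma_e$ is unknown. This determines $\sigma_e$, so the output is $A$.\qed

\end{document}
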